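# Entanglement entropy of the three-dimensional ideal Fermi gas in a magnetic field: the area term and the exact range of the enhanced area law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pfeiffer and Spitzer proved that the Rényi entanglement entropies of free fermions in $\mathbb R^3$ in a constant magnetic field grow like $L^2\ln L$ on dilates $L\Lambda$ of piecewise Lipschitz regions. We determine these entropies up to an error $o(L^2)$. The expansion holds for every Rényi index $\gamma>0$ on piecewise Lipschitz regions, and for $\gamma\ge 2/3$ on all bounded sets of finite perimeter. The threshold $2/3$ is sharp. The new term consists of a logarithmic energy of the sections of $\Lambda$ along the field and a surface integral in which the Landau levels mix. We also give a necessary and sufficient condition on an arbitrary bounded Borel set for the leading-order law to hold. Both results rest on trace estimates that are uniform over all bounded sets.

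## 1. Introduction

The ground-state entanglement entropy of free fermions is the trace of a non-smooth function of a truncated spectral projection. Without a magnetic field it obeys a logarithmically enhanced area law. This was predicted in [GK] and proved in [LSS1] on the basis of [So]. In the plane, a constant magnetic field produces a strict area law [CE, LSS2].

For $\mathbb R^3$, with field $Be_3$ and $\nu$ occupied Landau levels, Pfeiffer and Spitzer [PS1, Theorem 4.1] showed that

$$S_\gamma(L\Lambda)=\nu B\,\frac{1+\gamma}{24\pi\gamma}\,L^2\ln L\int_{\partial\Lambda}|n\cdot e_3|\,d\mathcal H^2+o(L^2\ln L)\tag{1.1}$$

for piecewise Lipschitz regions $\Lambda$. They obtained a remainder $O(L^2)$ only for polynomial test functions and piecewise $C^{1,\alpha}$ regions. They expected the Landau levels to mix at order $L^2$, and left that order open even for cylinders [PS1, Remarks 2.4].

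To our knowledge, (1.1) has not been improved since. Later work treats planar magnetic models [PS2, PS3] and non-magnetic localization operators on rough sets [KL, HIM].

We improve (1.1) in two directions.

* **The next term.** Theorem 4.1 has remainder $o(L^2)$. It covers every region and every Rényi index allowed in (1.1). For $\gamma\ge2/3$, which includes the von Neumann entropy, it covers all bounded sets of finite perimeter. It confirms the level mixing (Proposition 4.4) and proves the conjecture in [PS1, Remark 6.3] (Corollary 6.3).
* **The exact range.** Theorem 4.2 characterizes the bounded Borel sets for which the leading-order law holds. It also determines the entropy of every bounded set up to constant factors.

As in [PS1], we treat polynomials first, by reduction to one dimension. In Section 3 we compute the error of this reduction by the volume expansion method of Roccaforte [R], using a theorem of Kiderlen and Rataj [KR]. The one-dimensional constant term comes from the determinant asymptotics of Basor and Widom [BW] and Charlier [Ch]. Its form for entropies is familiar from [JK, CFH].

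The passage to entropies in Section 4 needs a new estimate, because the Schatten bounds of [PS1] have size $L^2\ln L$. In Section 5 we remove the logarithm for test functions whose leading coefficient vanishes. We use a spectral shift bound in the spirit of [HS] and a localized orthonormal basis. The basis is obtained by pairing the field with its opposite, so that the obstructing Chern numbers cancel. This device is known from the theory of Wannier functions; compare [Pa]. Section 6 contains the necessity and sharpness results. The appendices supply the geometric and one-dimensional facts.

Concerning notation, $C$ and $c$ are positive constants that may change from line to line. They may depend on the Fermi energy and on $\gamma$, but never on a set denoted by $E$ or $\Omega$. All sets are Borel. We write $x=(x^\perp,x_3)$ and $\langle t\rangle=(1+|t|^2)^{1/2}$, and $B_r(X)$ is the open $r$-neighborhood of $X$. Singular values are denoted by $s_j$ and Schatten quasi-norms by $\|\cdot\|_p$. For $p\le1$, the quantity $\|\cdot\|_p^p$ is subadditive.

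## 2. Setup

We take $B=1$. For general $B$, replace $L$ by $\sqrt B L$ and the Fermi energy $\mu$ by $\mu/B$. Our traces depend neither on the gauge nor on the sign of the field, so we use
$$H=-\partial_1^2+(-i\partial_2-x_1)^2-\partial_3^2 .$$
Fix $\mu>1$, and put $\nu=\lceil(\mu-1)/2\rceil$ and $k_\ell=\sqrt{\mu-2\ell-1}>0$ for $0\le\ell<\nu$. The Fermi projection is
$$D=\mathbb 1(H\le\mu)=\sum_{\ell<\nu}P_\ell\otimes Q_\ell .$$
Here $Q_\ell=\mathbb 1(|i\partial_3|\le k_\ell)$ is convolution with $q_\ell(z)=\sin(k_\ell z)/(\pi z)$. In terms of the normalized Hermite functions $\psi_\ell$ and the Laguerre polynomials $\mathcal L_\ell$, the Landau projection $P_\ell$ has the kernel

$$\begin{aligned}p_\ell(x,y)&=\frac1{2\pi}\int e^{i\xi(x_2-y_2)}\psi_\ell(x_1-\xi)\psi_\ell(y_1-\xi)\,d\xi\\&=\frac1{2\pi}\mathcal L_\ell\big(\tfrac12|x-y|^2\big)\,e^{-|x-y|^2/4+i(x_1+y_1)(x_2-y_2)/2}.\end{aligned}\tag{2.1}$$

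Consequently

$$|D(x,y)|\le C\,\frac{e^{-|x^\perp-y^\perp|^2/8}}{\langle x_3-y_3\rangle},\qquad D(x+a,y+a)=e^{ia_1(x_2-y_2)}D(x,y).\tag{2.2}$$

For bounded $E\subset\mathbb R^3$ let $D(E)=\mathbb 1_ED\mathbb 1_E$. It has the same non-zero eigenvalues as $D\mathbb 1_ED$. The entropy is $S_\gamma(E)=\operatorname{tr}h_\gamma(D(E))$, where
$$h_\gamma(t)=\frac{\ln(t^\gamma+(1-t)^\gamma)}{1-\gamma}\quad(\gamma\ne1),\qquad h_1(t)=-t\ln t-(1-t)\ln(1-t).$$
We also put $f_0(t)=t(1-t)$.

The size of $h_\gamma$ near the endpoints is described by a concave function $\omega_\gamma$. On $[0,1]$ we let $\omega_\gamma(s)$ be $s^\gamma$, $s\ln(e/s)$ or $s$, according as $\gamma<1$, $\gamma=1$ or $\gamma>1$. For $s\ge1$ we let $\omega_\gamma(s)=1$. Then $h_\gamma$ is comparable to $\omega_\gamma\circ f_0$.

**DEFINITION 2.1.** For bounded $E\subset\mathbb R^3$ let $\Delta_E(y)=|E\,\triangle\,(E+y)|$ and
$$A(E)=\sup_{t>0}\frac{\Delta_E(te_3)}t,\qquad V(E)=\int_1^\infty\Delta_E(te_3)\,\frac{dt}{t^2}.$$
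For $\Omega\subset\mathbb R$, define $\Delta_\Omega$ and $V(\Omega)$ in the same way. Further, let
$$m_{E,r}(x)=\min\{|B_r(x)\cap E|,\ |B_r(x)\setminus E|\}$$
and, for $\varepsilon>0$,
$$R_\gamma(E)=\int\omega_\gamma(m_{E,1}(x))\,dx,\qquad R^\varepsilon_\gamma(E)=\int\min\{\omega_\gamma(m_{E,1}(x)),\varepsilon\}\,dx .$$

The quantity $R_\gamma(E)$ measures the boundary of $E$ as seen at the magnetic length. Note that $R_2\le R_\gamma$.

The function $\Delta_E$ is even, continuous and subadditive. Hence the supremum defining $A$ is also the limit as $t\downarrow0$. If $\Lambda$ has finite perimeter, with reduced boundary $\partial^*\Lambda$ and outer normal $n$, then [AFP, Chapter 3]
$$A(\Lambda)=\int_{\partial^*\Lambda}|n_3|\,d\mathcal H^2,\qquad \Delta_\Lambda(y)\le|y|\,\mathcal H^2(\partial^*\Lambda).$$
Whenever $A(\Lambda)<\infty$, scaling gives

$$V(L\Lambda)=L^2\big[A(\Lambda)\ln L+W_L(\Lambda)\big],\qquad W_L(\Lambda):=V(\Lambda)-\int_{1/L}^1\frac{A(\Lambda)t-\Delta_\Lambda(te_3)}{t^2}\,dt.\tag{2.3}$$

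Thus $W_L(\Lambda)=o(\ln L)$, and $W_L(\Lambda)$ decreases to a limit $W(\Lambda)\in[-\infty,\infty)$.

**DEFINITION 2.2.** For a real, absolutely continuous function $h$ on a compact interval, let $w_h(s)=\sup_{|U|\le s}\int_U|h'|$. The space $\mathcal F_\gamma$ consists of all such $h$ on $[0,1]$ with $h(0)=h(1)=0$ and
$$[h]_\gamma:=\sup_{s>0}w_h(s)/\omega_\gamma(s)<\infty .$$

We have $h_\gamma\in\mathcal F_\gamma$, because $|h_\gamma'(t)|\le C(\omega_\gamma'(t)+\omega_\gamma'(1-t))$. Throughout, $\beta:=\frac12\min\{\gamma,1\}$, so that $[h]_\beta\le C[h]_\gamma$. We set
$$\mathsf I(h)=\frac1{4\pi^2}\int_0^1\frac{h(t)}{t(1-t)}\,dt,\qquad \kappa(h)=\frac\nu\pi\,\mathsf I(h),\qquad \kappa_\gamma=\kappa(h_\gamma)=\nu\,\frac{1+\gamma}{24\pi\gamma},$$
$$\mathsf J_k(h)=\frac1{\pi^2}\int_0^1\frac{h(t)}{t(1-t)}\Big[\ln(2k)-1-\operatorname{Re}\frac{\Gamma'}{\Gamma}\Big(\frac12+\frac i{2\pi}\ln\frac t{1-t}\Big)\Big]dt .$$

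The remaining coefficient comes from a half-space. Consider the $\nu\times\nu$ matrix
$$\mathsf G(s)=\Big(\int_s^\infty\psi_\ell\psi_{\ell'}\Big)_{\ell,\ell'<\nu},$$
and let $\mathsf G_p(s)$ be its submatrix indexed by the levels with $k_\ell>|p|$. On $L^2(\mathbb R;\mathbb C^\nu)$, with variable $z$, put
$$\mathbf Q=\bigoplus_\ell Q_\ell,\qquad T_\tau=\mathbf Q\,\mathsf G(z/\tau)\,\mathbf Q\quad(\tau>0),\qquad T_0=\mathbf Q\,\mathbb 1_{z<0}\,\mathbf Q .$$
The difference $T_\tau-T_0$ is trace class, as shown in Lemma 3.2. Let $\xi_\tau$ be the spectral shift function of this pair, so that $\operatorname{tr}[f(T_\tau)-f(T_0)]=\int_0^1f'\xi_\tau$ for polynomials $f$.

**DEFINITION 2.3.** For $h\in\mathcal F_\gamma$ and a unit vector $n$, let
$$\sigma(h;n)=\frac{|n_3|}{4\pi}\sum_{\ell<\nu}\mathsf J_{k_\ell}(h)+\mathsf M(h;n),$$
where
$$\mathsf M(h;n)=\begin{cases}\dfrac{|n_3|}{2\pi}\displaystyle\int_0^1h'(t)\,\xi_\tau(t)\,dt,\quad \tau=\dfrac{|n^\perp|}{|n_3|},&n_3\ne0,\\[3mm]\dfrac1{4\pi^2}\displaystyle\int_{\mathbb R^2}\operatorname{tr}h(\mathsf G_p(s))\,dp\,ds,&n_3=0.\end{cases}$$

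We begin with the expansion for polynomials.

**THEOREM 2.4.** *Let $\Lambda\subset\mathbb R^3$ be bounded and of finite perimeter, and let $f$ be a polynomial with $f(0)=f(1)=0$. Then, as $L\to\infty$,*
$$\operatorname{tr}f(D(L\Lambda))=\kappa(f)\,V(L\Lambda)+L^2\int_{\partial^*\Lambda}\sigma(f;n)\,d\mathcal H^2+o(L^2).$$

**REMARKS 2.5.** (i) The condition $f(1)=0$ only removes the volume term, since $\operatorname{tr}D(E)=|E|\sum_\ell k_\ell/(2\pi^2)$.

(ii) For $n_3=0$, the density $\sigma$ is the planar area-law coefficient of [LSS2], integrated over the longitudinal momentum $p$.

## 3. Proof of Theorem 2.4

We use Lemmas 5.1–5.3 and the appendices, which do not depend on this section.

For $x\in\mathbb R^2$ let $E_x=\{z:(x,z)\in E\}$. The first lemma refines [PS1, Lemma 3.2]. It includes a momentum cut-off that will be needed in Section 6. For $0<\delta\le k_0$ put
$$Q^\delta_\ell=\mathbb 1(k_\ell-\delta\le|i\partial_3|\le k_\ell),\qquad D^\delta=\sum_\ell P_\ell\otimes Q_\ell^\delta .$$
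For a polynomial $f$ with $f(0)=0$ define
$$\mathcal E^\delta(f;E)=\operatorname{tr}D^\delta f(D\mathbb 1_ED)-\frac1{2\pi}\sum_\ell\int_{\mathbb R^2}\operatorname{tr}Q_\ell^\delta f(Q_\ell\mathbb 1_{E_x}Q_\ell)\,dx .$$
For $\mathbf y=(y_1,\dots,y_{m-1})\in\mathbb R^{3(m-1)}$ we set $y_0=0$ and
$$\Phi^\delta_m(\mathbf y)=D^\delta(0,y_1)D(y_1,y_2)\cdots D(y_{m-1},0).$$
When $\delta=k_0$ we have $D^\delta=D$ and omit the superscript.

**LEMMA 3.1.** *Let $E$ be bounded. Then $\mathcal E^\delta(t;E)=0$, and for $m\ge2$,*

$$\mathcal E^\delta(t^m;E)=\int\Phi_m^\delta(\mathbf y)\Big(\Big|\bigcap_{j=0}^{m-1}(E-y_j)\Big|-\Big|\bigcap_{j=0}^{m-1}(E-y_{j,3}e_3)\Big|\Big)d\mathbf y.\tag{3.1}$$

*Moreover, $|\mathcal E^\delta(f;E)|\le C_f\sqrt\delta\,R_2(E)$.*

*Proof.* The case $m=1$ follows from $p_\ell(x,x)=1/(2\pi)$. Let $m\ge2$. By Young's inequality, every convolution power of $\langle\cdot\rangle^{-1}$ lies in $L^2(\mathbb R)$. The convolution kernel of $Q^\delta_\ell$ has $L^2$-norm at most $\sqrt\delta$. Together with the Gaussian decay of $p_\ell$, this gives

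$$\int|\Phi_m^\delta(\mathbf y)|\Big(1+\sum_j|y_j^\perp|\Big)d\mathbf y\le C_m\sqrt\delta.\tag{3.2}$$

Write $\operatorname{tr}D^\delta(D\mathbb 1_ED)^m$ as the integral over $E^m$ of a cyclic product of kernels. Such a product is translation invariant, because the phases in (2.2) cancel. This yields the first term of (3.1).

In the second term of (3.1), integrate over the $y_j^\perp$ using $P_\ell P_{\ell'}=\delta_{\ell\ell'}P_\ell$. The result is the one-dimensional expression in the definition of $\mathcal E^\delta$.

Finally, the two volumes in (3.1) differ by at most $\sum_j\Delta_E(y_j^\perp,0)$. The bound follows from (3.2) and (A.2). ∎

Apply this lemma to $f_0$, and apply Lemma B.1 to $\Delta_E(te_3)=\int\Delta_{E_x}(t)\,dx$. In view of (A.2) we obtain

$$|\operatorname{tr}f_0(D(E))-\kappa(f_0)V(E)|\le CR_2(E).\tag{3.3}$$

**LEMMA 3.2.** *We have $|\sigma(h;n)|\le C[h]_\beta$ uniformly in $n$. For $m\ge2$,*

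$$\mathsf M(t^m-t;n)=\int\Phi_m(\mathbf y)\Big[\max_{j\ge0}n_3y_{j,3}-\max_{j\ge0}n\cdot y_j\Big]d\mathbf y.\tag{3.4}$$

*For each $h\in\mathcal F_\gamma$, the function $\sigma(h;\cdot)$ is continuous.*

*Proof.* We have $0\le\mathsf G\le1$ and $\|\mathsf G(s)-\mathbb 1_{s<0}\|\le Ce^{-s^2/2}$. By (5.1), therefore,
$$\|T_\tau-T_0\|_\beta^\beta\le C(1+\tau).$$
Since $|n_3|(1+\tau)\le2$, Lemma 5.1 bounds $\mathsf M$ when $n_3\ne0$. The bounds for $n_3=0$ and for $\mathsf J_k$ follow from $|h(t)|\le[h]_\beta\min\{t,1-t\}^\beta$.

We turn to (3.4). The function $\Phi_m$ is invariant under rotations about $e_3$ and under reflection of the third coordinate. So we may assume that $n=n_3(-\tau,0,1)$ with $n_3>0$, or that $n=-e_1$.

Let $\Pi=\sum_\ell|\psi_\ell\rangle\langle\psi_\ell|\otimes Q_\ell$ act on $L^2(\mathbb R^2)$, with variables $(s,z)$. Denote its cyclic kernel product by
$$\Psi=\prod_{j\in\mathbb Z/m}\Pi(s_j,z_j;s_{j+1},z_{j+1}).$$
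The bracket in (3.4) does not depend on the $y_{j,2}$. Integrate these variables out with the first formula in (2.1), and set $s_j=y_{j,1}-\xi$ and $z_j=y_{j,3}$. This replaces $\Phi_m\,d\mathbf y$ by
$$(2\pi)^{-1}\Psi\,ds_0\cdots ds_{m-1}\,dz_1\cdots dz_{m-1},\qquad z_0=0 .$$

Suppose $n_3>0$. The bracket becomes
$$n_3\big[\max_jz_j-\max_j(z_j-\tau s_j)-\tau s_0\big].$$
The term $\tau s_0$ integrates to zero, since $\Psi$ is even under a simultaneous sign change of all $s_j$. The other two terms satisfy
$$\max_jz_j-\max_j(z_j-\tau s_j)=\int_{\mathbb R}\Big[\prod_j\mathbb 1_{z+z_j<\tau s_j}-\prod_j\mathbb 1_{z+z_j<0}\Big]dz .$$
On the range of $\Pi$, the operator $\Pi\mathbb 1_{z<\tau s}\Pi$ is $T_\tau$. Hence the right side of (3.4) equals $\frac{n_3}{2\pi}\operatorname{tr}(T_\tau^m-T_0^m)$. To justify this kernel formula for the trace, telescope the difference and note that $(\mathbb 1_{z<\tau s}-\mathbb 1_{z<0})\Pi$ is Hilbert–Schmidt. Also $\operatorname{tr}(T_\tau-T_0)=0$, because $\mathsf G_{\ell\ell}(s)-\mathbb 1_{s<0}$ is odd. This proves (3.4) for $n_3>0$.

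If $n=-e_1$, the bracket is
$$\min_js_j-s_0=\int\Big[\prod_j\mathbb 1_{s_j>s}-\mathbb 1_{s_0>s}\Big]ds .$$
Fourier transformation in the $z_j$ turns the right side of (3.4) into $(2\pi)^{-2}\int\operatorname{tr}[\mathsf G_p(s)^m-\mathsf G_p(s)]\,dp\,ds$, as required.

Continuity in $n$ follows from (3.4) for polynomials. It extends to $\mathcal F_\gamma$ by the uniform bound and Lemma 5.3. ∎

*Proof of Theorem 2.4.* The theorem of Kiderlen and Rataj [KR, Theorem 1.1], applied to $\Lambda^c$, states that for every finite family $y_0=0,y_1,\dots,y_{m-1}$,
$$\lim_{L\to\infty}L^{-2}\Big(|L\Lambda|-\Big|\bigcap_j(L\Lambda-y_j)\Big|\Big)=\int_{\partial^*\Lambda}\max_jn\cdot y_j\,d\mathcal H^2 .$$
For $E=L\Lambda$, the difference of volumes in (3.1) is at most $L^2\mathcal H^2(\partial^*\Lambda)\sum_j|y_j^\perp|$ in modulus. Dominated convergence, (3.2) and (3.4) give
$$L^{-2}\mathcal E(f;L\Lambda)\to\int_{\partial^*\Lambda}\mathsf M(f;n)\,d\mathcal H^2 .$$

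By Lemma A.2, almost every $\Lambda_x$ consists of $N(x)$ intervals, with $\int N=A(\Lambda)/2$. Moreover, $V(L\Lambda)=L^2\int V(L\Lambda_x)\,dx$. Proposition B.2 provides both a pointwise limit and the majorant $CN(x)$. Therefore
$$\frac1{2\pi}\int\operatorname{tr}f(Q_\ell\mathbb 1_{(L\Lambda)_x}Q_\ell)\,dx=\frac{\mathsf I(f)}\pi V(L\Lambda)+L^2\frac{A(\Lambda)}{4\pi}\mathsf J_{k_\ell}(f)+o(L^2).$$
Summing over $\ell$ completes the proof. ∎

## 4. Entanglement entropy

We now state our two main results.

**THEOREM 4.1.** *Let $\Lambda\subset\mathbb R^3$ be bounded and of finite perimeter, and let $\gamma>0$. If $\gamma<2/3$, assume also that $|B_r(\partial\Lambda)|=O(r)$ as $r\downarrow0$. Then for every $h\in\mathcal F_\gamma$,*

$$\operatorname{tr}h(D(L\Lambda))=\kappa(h)A(\Lambda)\,L^2\ln L+L^2\Big[\kappa(h)W_L(\Lambda)+\int_{\partial^*\Lambda}\sigma(h;n)\,d\mathcal H^2\Big]+o(L^2).\tag{4.1}$$

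*In particular, with values in $[-\infty,\infty)$,*

$$\lim_{L\to\infty}\frac{S_\gamma(L\Lambda)-\kappa_\gamma A(\Lambda)L^2\ln L}{L^2}=\kappa_\gamma W(\Lambda)+\int_{\partial^*\Lambda}\sigma(h_\gamma;n)\,d\mathcal H^2 .$$

**THEOREM 4.2.** *Let $\gamma>0$. Every bounded $E\subset\mathbb R^3$ satisfies*

$$|S_\gamma(E)-\kappa_\gamma V(E)|\le CR_\gamma(E),\qquad R_\gamma(E)\le CS_\gamma(E).\tag{4.2}$$

*Hence $S_\gamma(E)$ is comparable to $V(E)+R_\gamma(E)$.*

*Let $\Lambda$ be bounded. If $A(\Lambda)=\infty$, then $S_\gamma(L\Lambda)/(L^2\ln L)\to\infty$. If $A(\Lambda)<\infty$, the following are equivalent:*

*(a) $S_\gamma(L\Lambda)=\kappa_\gamma A(\Lambda)L^2\ln L+o(L^2\ln L)$;*

*(b) $R_\gamma(L\Lambda)=o(L^2\ln L)$;*

*(c) $\operatorname{tr}h(D(L\Lambda))=\kappa(h)A(\Lambda)L^2\ln L+o(L^2\ln L)$ for every continuous $h$ whose modulus is bounded by a multiple of $h_\gamma$.*

Theorem 4.2 is proved in Section 6.

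**REMARKS 4.3.** (i) The piecewise Lipschitz regions of [PS1] have finite perimeter and satisfy $|B_r(\partial\Lambda)|=O(r)$. For them, $A(\Lambda)$ is the integral in (1.1); see [PS1, Appendix A] and Lemma A.2. So Theorem 4.1 applies to them for all $\gamma>0$. They also satisfy (b), so Theorem 4.2 contains [PS1, Theorem 4.1].

(ii) Under the hypotheses of Theorem 4.1, the remainder in (1.1) is $O(L^2)$ if and only if $W(\Lambda)>-\infty$. This holds for piecewise $C^{1,\alpha}$ regions. Indeed, the remainder for $f_0$ is then $O(L^2)$ by [PS1, Theorem 2.3(ii)], and we may compare with Theorem 2.4.

(iii) If $z_1(x)<\dots<z_{2N(x)}(x)$ are the endpoints of $\Lambda_x$, then Lemma A.2 gives

$$W(\Lambda)=A(\Lambda)-2\int_{\mathbb R^2}\sum_{i<j}(-1)^{i+j}\ln\big(z_j(x)-z_i(x)\big)\,dx.\tag{4.3}$$

For the unit ball, $A=2\pi$ and $W=\pi(1+2\ln2)$.

*Proof of Theorem 4.1.* We may assume $[h]_\gamma\le1/2$. Given $\varepsilon>0$, Lemma 5.3 provides a polynomial $f\in\mathcal F_\gamma$ with $[h-f]_\gamma\le1$ and $[h-f]_\beta\le\varepsilon$. Apply Theorem 2.4 to $f$, and apply Theorem 5.5 and Lemma 3.2 to $h-f$. We find
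$$\limsup_{L\to\infty}\Big|\frac{\operatorname{tr}h(D(L\Lambda))-\kappa(h)V(L\Lambda)}{L^2}-\int_{\partial^*\Lambda}\sigma(h;n)\,d\mathcal H^2\Big|\le C\limsup_{L\to\infty}\frac{R_\gamma^\varepsilon(L\Lambda)}{L^2}+C_\Lambda\varepsilon .$$
By Lemma A.3, the right side tends to zero with $\varepsilon$. Now insert (2.3). ∎

The Landau levels contribute independently at order $L^2\ln L$, but not at order $L^2$. To state this, let $S_\gamma^{(\ell)}$ be the entropy defined with $D_\ell=P_\ell\otimes Q_\ell$ in place of $D$.

**PROPOSITION 4.4.** *In Theorem 4.1, assume $\nu\ge2$, $\gamma\le1$ and $|\Lambda|>0$. Then*
$$L^{-2}\Big[\sum_\ell S^{(\ell)}_\gamma(L\Lambda)-S_\gamma(L\Lambda)\Big]$$
*has a finite, strictly positive limit.*

*Proof.* The proof of Theorem 4.1 applies unchanged to each $D_\ell$. Let $\mathsf M^{(\ell)}$ be the corresponding half-space coefficient. The terms containing $V$ and $\mathsf J$ cancel, so the limit exists and is finite.

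Put $T=D\mathbb 1_{L\Lambda}D$. Since $h_\gamma''\le-\gamma$, the function $g=h_\gamma-\frac\gamma2f_0$ is concave. Jensen's inequality in an eigenbasis of $\bigoplus_\ell D_\ell TD_\ell$ gives $\sum_\ell\operatorname{tr}g(D_\ell TD_\ell)\ge\operatorname{tr}g(T)$. The limit is therefore at least $\gamma/2$ times the integral over $\partial^*\Lambda$ of
$$\sum_\ell\mathsf M^{(\ell)}(f_0;n)-\mathsf M(f_0;n)=\sum_{\ell\ne\ell'}\begin{cases}\frac{|n_3|}{2\pi}\|Q_\ell\mathsf G_{\ell\ell'}(z/\tau)Q_{\ell'}\|_2^2,&0<|n_3|<1,\\[1mm]\frac{\min\{k_\ell,k_{\ell'}\}}{2\pi^2}\int\mathsf G_{\ell\ell'}(s)^2\,ds,&n_3=0,\\[1mm]0,&|n_3|=1.\end{cases}$$
Since $\mathsf G_{01}(s)=e^{-s^2}/\sqrt{2\pi}$, this is positive for $n\ne\pm e_3$. Such normals occur on a set of positive measure. Otherwise $\partial_1\mathbb 1_\Lambda=0$, which forces $|\Lambda|=0$. ∎

## 5. Schatten–von Neumann and trace estimates

**LEMMA 5.1.** *Let $X,Y$ be self-adjoint with spectra in a compact interval $J$. Suppose $X-Y$ is trace class, and let $\xi$ be the spectral shift function. For absolutely continuous $h$ on $J$,*
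$$\int_J|h'\xi|\le\sum_jw_h(s_j(X-Y)).$$
*If $h$ is a polynomial, the right side also bounds $|\operatorname{tr}[h(X)-h(Y)]|$.*

*Proof.* Krein's construction [Y, Chapter 8] adds the rank-one spectral components of $X-Y$ one at a time. It gives $\xi=\sum_j\xi_j$ with $|\xi_j|\le1$ and $\|\xi_j\|_{L^1}=s_j(X-Y)$. By the bathtub principle, $\int_J|h'\xi_j|\le w_h(s_j(X-Y))$. The last assertion is Krein's trace formula, since $\xi$ vanishes outside $J$. ∎

Below, $Q=\mathbb 1(|i\partial_z|\le k)$ for some $k>0$.

**LEMMA 5.2.** *Let $0<p\le1$.*

*(i) If $\operatorname{diam}U\le10$, then $s_j(\mathbb 1_UD)\le C|U|^{1/2}2^{-j^{1/3}}$. The same holds for $Q$ on the line. In particular, for a function $r$ on $\mathbb R$,*

$$\|Q_\ell\,r\,Q_{\ell'}\|_p^p\le C_p\sum_{j\in\mathbb Z}\ \sup_{[j,j+1)}|r|^p.\tag{5.1}$$

*(ii) Let $J\subset\mathbb R$ be a bounded interval with $\operatorname{dist}(U,J)\ge|J|$. The operator $L^2(J)\to L^2(U)$ with kernel $(x-y)^{-1}$ has $p$-quasi-norm at most $C_p$. So does $\mathbb 1_UQ\mathbb 1_J$.*

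*Proof.* (i) By (2.2) we may assume $0\in U$. The map $x\mapsto D(x,\cdot)$ extends to an entire $L^2$-valued function. By Cauchy's estimates, $D\phi$ differs on $U$ from its Taylor polynomial of degree less than $N$ by at most $C2^{-N}\|\phi\|$. This approximation has rank at most $N^3$, which proves the bound. The argument for $Q$ is identical.

(ii) After translation and scaling, $J=(-1,1)$ and $|x|\ge3$ on $U$. Then $(x-y)^{-1}=\sum_jy^jx^{-j-1}$ is a series of rank-one kernels with norms $O(3^{-j})$. The kernel of $Q$ is a combination of the two modulated kernels $e^{\pm ik(x-y)}/(x-y)$. ∎

**LEMMA 5.3.** *For $h\in\mathcal F_\gamma$, the Bernstein polynomials $b_N$ of $h$ belong to $\mathcal F_\gamma$. They satisfy $w_{b_N}\le w_h$ and $[h-b_N]_\beta\to0$.*

*Proof.* We have
$$b_N'(t)=N\sum_{j=0}^{N-1}\binom{N-1}jt^j(1-t)^{N-1-j}\int_{j/N}^{(j+1)/N}h' .$$
This is the Kantorovich operator applied to $h'$. Its kernel is doubly stochastic, so $w_{b_N}\le w_h$. Also $\|b_N'-h'\|_{L^1}\to0$ [Lo, Section 2.1]. The last claim follows from
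$$w_{h-b_N}(s)\le\min\{2[h]_\gamma\omega_\gamma(s),\ \|b_N'-h'\|_{L^1}\}$$
and the fact that $\omega_\gamma(s)=o(s^\beta)$ as $s\downarrow0$. ∎

Let $\mathbb L=\mathbb Z\times\pi(\mathbb Z+\frac12)$. A bar denotes complex conjugation.

**LEMMA 5.4.** *The range of $P_\ell\oplus\overline{P_\ell}$ in $L^2(\mathbb R^2;\mathbb C^2)$ has an orthonormal basis $(\phi_{\ell u})_{u\in\mathbb L}$ such that $|\phi_{\ell u}(x)|\le C_M\langle x-u\rangle^{-M}$ for all $M$.*

*Proof.* We use the local trigonometric bases of Coifman and Meyer [AWW]. There is a real $g\in C_c^\infty(\mathbb R)$ such that each of the families
$$\sqrt2\,g(\xi-j)\cos(\lambda(\xi-j)),\qquad\sqrt2\,g(\xi-j)\sin(\lambda(\xi-j)),$$
indexed by $j\in\mathbb Z$ and $\lambda\in\pi(\mathbb N_0+\frac12)$, is an orthonormal basis of $L^2(\mathbb R)$.

Put $g_u(\xi)=g(\xi-u_1)e^{-iu_2(\xi-u_1)}$. The two vectors $2^{-1/2}(g_u,\overline{g_u})$ with $u=(j,\pm\lambda)$ are a unitary combination of the cosine function times $2^{-1/2}(1,1)$ and the sine function times $2^{-1/2}(1,-1)$. As $u$ ranges over $\mathbb L$, these vectors therefore form an orthonormal basis of $L^2(\mathbb R;\mathbb C^2)$.

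By (2.1), the map
$$(\mathcal U_\ell f)(x)=(2\pi)^{-1/2}\int e^{i\xi x_2}\psi_\ell(x_1-\xi)f(\xi)\,d\xi$$
is unitary onto the range of $P_\ell$. Take $\phi_{\ell u}=2^{-1/2}(\mathcal U_\ell g_u,\overline{\mathcal U_\ell g_u})$. Then $|\phi_{\ell u}(x)|=|(\mathcal U_\ell g)(x-u)|$, and $\mathcal U_\ell g$ is a Schwartz function. ∎

The next theorem is the estimate without a logarithmic loss.

**THEOREM 5.5.** *Let $h\in\mathcal F_\gamma$ satisfy $[h]_\gamma\le1$ and $[h]_\beta\le\varepsilon$. Then for every bounded $E\subset\mathbb R^3$,*
$$|\operatorname{tr}h(D(E))-\kappa(h)V(E)|\le CR_\gamma^\varepsilon(E),$$
*where $C$ depends only on $\mu$ and $\gamma$.*

*Proof.* Put $\varphi=\min\{\omega_\gamma,\varepsilon\}$. Then $[h]_\beta\le C\varphi(1)$, and concavity gives $\varphi(1)R_2\le R_\gamma^\varepsilon$.

By Lemma 5.2, $\|D(E)\|_\beta<\infty$. Lemma 5.3 therefore reduces the claim to polynomials. Subtract $4\pi^2\mathsf I(h)f_0$ from $h$, and use (3.3) together with $|\mathsf I(h)|\le C[h]_\beta$. It remains to treat a polynomial $h$ with
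$$\mathsf I(h)=0,\qquad[h]_\gamma\le C,\qquad[h]_\beta\le C\varphi(1).$$

*Step 1: replacing $E$ by a union of boxes.* Tile space by the boxes
$$b=\big(u+[-\tfrac12,\tfrac12)\times[-\tfrac\pi2,\tfrac\pi2)\big)\times[j,j+1),\qquad u\in\mathbb L,\ j\in\mathbb Z .$$
Let $F$ be the union of the boxes with $|b\cap E|>|b|/2$, and put $m_b=|b\cap(E\triangle F)|$. Let $\mathcal N$ be the number of box faces in $\partial F$.

For $x\in b$, the ball $B_8(x)$ contains $b$ and its six neighbors. Thus $m_{E,8}\ge m_b$ on $b$. If $b$ has a face in $\partial F$, then also $m_{E,8}\ge\pi/2$ on $b$. By (A.1),

$$\sum_b\varphi(m_b)+\varphi(1)\mathcal N\le CR_\gamma^\varepsilon(E).\tag{5.2}$$

Change $E$ into $F$ one box at a time. By Lemma 5.2, each step perturbs $D\mathbb 1_ED$ by an operator whose singular values are at most $Cm_b4^{-j^{1/3}}$. For $\lambda,s\le1$ we have $\omega_\gamma(\lambda s)\le\omega_\gamma(\lambda)\omega_\gamma(s)$. Lemma 5.1 therefore bounds the change of the trace both by $C\omega_\gamma(m_b)$ and by $C[h]_\beta$. Hence
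$$|\operatorname{tr}h(D(E))-\operatorname{tr}h(D(F))|\le C\sum_b\varphi(m_b).$$

*Step 2: decoupling the columns.* The operators $D(F)$ and $\overline D(F)$ have the same eigenvalues. Thus $2\operatorname{tr}h(D(F))=\operatorname{tr}h(X)$, where $X$ is the compression of $\mathbb 1_F$ to the range of $D\oplus\overline D$.

The basis in Lemma 5.4 identifies this range with $\bigoplus_{\ell,u}\operatorname{ran}Q_\ell$. Let $Y=\bigoplus_{\ell,u}Q_\ell\mathbb 1_{F_u}Q_\ell$. By orthonormality, the $(\ell u,\ell'u')$ block of $X-Y$ is $Q_\ell\,r\,Q_{\ell'}$, where
$$r(z)=\int_{\mathbb R^2}\big(\mathbb 1_F(x,z)-\mathbb 1_F(u,z)\big)\big\langle\phi_{\ell u}(x),\phi_{\ell'u'}(x)\big\rangle_{\mathbb C^2}\,dx .$$

Let $Z_j\subset\mathbb R^2$ consist of the projected centers of the vertical faces of $\partial F$ in the layer $j\le z<j+1$. In this layer the integrand vanishes unless $|x-u|\ge\operatorname{dist}(u,Z_j)-2$. So $r=0$ there if $Z_j$ is empty, and otherwise
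$$|r(z)|\le C_M\langle u-u'\rangle^{-M}\langle\operatorname{dist}(u,Z_j)\rangle^{-M}.$$
Take $M=3/\beta$ and sum (5.1) over all blocks. This yields
$$\|X-Y\|_\beta^\beta\le C\sum_j\#Z_j\le C\mathcal N .$$
Lemma 5.1 now gives $|\operatorname{tr}h(X)-\operatorname{tr}h(Y)|\le C[h]_\beta\mathcal N$.

*Step 3: the columns.* The sets $F_u$ together have at most $\mathcal N$ components. Since $\mathsf I(h)=0$, Proposition B.2 gives $|\operatorname{tr}h(Y)|\le C[h]_\beta\mathcal N$. The three steps and (5.2) prove the theorem. ∎

The matching lower bound is as follows.

**THEOREM 5.6.** *For bounded $E$ and $0<\varepsilon\le\infty$,*
$$R_\gamma^\varepsilon(E)\le C\operatorname{tr}\,\min\{h_\gamma,\varepsilon\}(D(E)),$$
*with $C$ independent of $\varepsilon$.*

*Proof.* Fix $r\in(0,1]$ such that $\operatorname{Re}D(x,y)\ge c$ for $x,y\in B_r(0)$. Let $s>0$, and let $M\ge4$ be a constant to be chosen.

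Take a maximal $M$-separated subset of $\{m_{E,r}>s\}$. For at least half of its points $x$, the same one of the sets $E$, $E^c$ fills at least half of $B_r(x)$. Since $\mathbb 1_ED\mathbb 1_{E^c}$ and its adjoint have the same singular values, we may assume that this set is $E^c$. Call these points $x^1,\dots,x^N$. By maximality,
$$|\{m_{E,r}>s\}|\le CM^3N .$$

Choose $U_j\subset B_r(x^j)\cap E$ of measure $s$, and $U_j'\subset B_r(x^j)\setminus E$ of measure $|B_r(0)|/2$. Let $a_j$ and $a_j'$ be the normalized restrictions of $x\mapsto e^{ix^j_1x_2}$ to these sets. Both families are orthonormal.

Consider the matrix $(\langle a_i,Da_j'\rangle)$. By (2.2), its diagonal entries have modulus at least $c_1\sqrt s$. By the Cauchy–Schwarz inequality,
$$\sum_{i\ne j}|\langle a_i,Da_j'\rangle|^2\le Ns\int_{|y|\ge M-2}|D(y,0)|^2\,dy .$$
Fix $M$ so that the last integral is at most $c_1^2/8$. The off-diagonal part then has at most $N/2$ singular values that are at least $c_1\sqrt s/2$. So the full matrix has at least $N/2$ singular values exceeding $c_1\sqrt s/2$, and the same is true of $\mathbb 1_ED\mathbb 1_{E^c}$.

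The squared singular values of this operator are the eigenvalues $\lambda_j$ of $f_0(D(E))$. We have proved that
$$\#\{j:\lambda_j>cs\}\ge c\,|\{m_{E,r}>s\}|\qquad\text{for all }s>0 .$$
Integrate against $d\varphi(s)$, where $\varphi=\min\{\omega_\gamma,\varepsilon\}$. By concavity, $\int\varphi(m_{E,r})\le C\sum_j\varphi(\lambda_j)$. The claim follows from (A.1) and $\omega_\gamma\circ f_0\le Ch_\gamma$. ∎

## 6. The conditions are sharp and the error term can be large

We first show that roughness cannot lower the leading coefficient.

**LEMMA 6.1.** *Let $\Lambda$ be bounded, with $A(\Lambda)<\infty$ and $R_2(L\Lambda)=O(L^2\ln L)$. Then every continuous $g\ge0$ with $g(0)=g(1)=0$ satisfies*
$$\liminf_{L\to\infty}\frac{\operatorname{tr}g(D(L\Lambda))}{L^2\ln L}\ge\kappa(g)A(\Lambda).$$

*Proof.* By monotone approximation we may assume that $g$ has compact support in $(0,1)$. By (3.3), $\operatorname{tr}f_0(D(L\Lambda))=O(L^2\ln L)$. Approximating $g/f_0$ uniformly, we may therefore take $g$ to be a polynomial with $0\le g\le C_gf_0$ on $[0,1]$.

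Let $\Omega$ be a union of $N$ bounded intervals. Then
$$\operatorname{tr}(Q_\ell-Q_\ell^\delta)\,g(Q_\ell\mathbb 1_\Omega Q_\ell)\le C_g\|(1-Q_\ell)\mathbb 1_\Omega(Q_\ell-Q_\ell^\delta)\|_2^2\le C_g\int_{|\xi|>\delta}|\widehat{\mathbb 1_\Omega}(\xi)|^2d\xi\le\frac{C_gN}\delta .$$
For the last step, average the inequality $\int|e^{it\xi}-1|^2|\widehat{\mathbb 1_\Omega}|^2d\xi=\Delta_\Omega(t)\le2Nt$ over $0<t<2/\delta$.

Combine this with Lemma 3.1, Proposition B.2 and Lemma A.2. We obtain
$$\operatorname{tr}g(D(L\Lambda))\ge\operatorname{tr}D^\delta g(D\mathbb 1_{L\Lambda}D)\ge\kappa(g)V(L\Lambda)-C_{g,\delta}A(\Lambda)L^2-C_g\sqrt\delta\,R_2(L\Lambda).$$
Divide by $L^2\ln L$, let $L\to\infty$, and then let $\delta\downarrow0$. ∎

*Proof of Theorem 4.2.* The bounds (4.2) follow from Theorems 5.5 and 5.6. Since $V(L\Lambda)/(L^2\ln L)\to A(\Lambda)$ in $[0,\infty]$, they settle the case $A(\Lambda)=\infty$. They also show that (b) implies (a).

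Assume (a). Then $R_2(L\Lambda)=O(L^2\ln L)$ by (4.2). If $h$ is real and $|h|\le Kh_\gamma$, apply Lemma 6.1 to $Kh_\gamma\pm h$ and subtract (a). This gives (c).

Assume (c). For bounded $E$ we have
$$\operatorname{tr}f_0(D(E))=\frac12\int|D(y,0)|^2\Delta_E(y)\,dy .$$
By (A.2), a small ball about $y=0$ contributes at least $2c_1R_2(E)$, for some $c_1>0$.

On the region $|y_3|>M\ge1$ we use
$$\Delta_E(y)\ge\Delta_E(y_3e_3)-\Delta_E(y^\perp,0),\qquad\int|D(y,0)|^2dy^\perp=\frac1{2\pi}\sum_\ell q_\ell(y_3)^2 .$$
By (2.2) and (A.2), this region contributes at least
$$\frac1{2\pi}\sum_\ell\int_M^\infty q_\ell(t)^2\Delta_E(te_3)\,dt-\frac CMR_2(E).$$
Fix $M$ with $C/M\le c_1$. Lemma B.1 and the bound $\Delta_E(te_3)\le A(E)|t|$ give
$$\operatorname{tr}f_0(D(E))\ge\kappa(f_0)V(E)+c_1R_2(E)-CA(E).$$
Since $A(L\Lambda)=L^2A(\Lambda)$, statement (c) for $f_0$ forces $R_2(L\Lambda)=o(L^2\ln L)$.

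Finally, $R_\gamma\le R_\gamma^\varepsilon+C_\varepsilon R_2$. Theorem 5.6 and (c) for $\min\{h_\gamma,\varepsilon\}$ imply
$$\limsup_{L\to\infty}\frac{R_\gamma(L\Lambda)}{L^2\ln L}\le CA(\Lambda)\,\mathsf I(\min\{h_\gamma,\varepsilon\}).$$
Letting $\varepsilon\downarrow0$ proves (b). ∎

Below the index $2/3$, finite perimeter does not even guarantee the order $L^2\ln L$.

**PROPOSITION 6.2.** *There is a bounded open set $\Lambda$ of finite perimeter such that, for every $\gamma<2/3$ and all large $L$,*
$$S_\gamma(L\Lambda)\ge cL^{3-3\gamma/2}(\ln L)^{-6}.$$

*Proof.* For $j\ge j_0$, with $j_0$ large, place disjoint cubes of side $j^{-2}$ in a bounded region. In the concentric half-size cube of the $j$-th cube, put an open ball of radius $2^{-3j/2}$ about each point of $2^{-j}\mathbb Z^3$. Let $\Lambda$ be the union of all these balls.

The number of balls in generation $j$ is comparable to $8^jj^{-6}$, and their total area is $O(j^{-6})$. So $\Lambda$ has finite perimeter.

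Let $2^{j+2}\le L<2^{j+3}$. After dilation, the balls of generation $j$ have radius comparable to $L^{-1/2}$, and their centers are at least $4$ apart. Within distance $1/2$ of each center we have $m_{L\Lambda,1}\ge cL^{-3/2}$. The second bound in (4.2) gives the claim. ∎

The first assertion of the next corollary contains the conjecture in [PS1, Remark 6.3]. The second confirms the expectation stated before [PS1, Theorem 6.2].

**COROLLARY 6.3.** *Let $h\in\mathcal F_\gamma$. The remainder $\operatorname{tr}h(D(L\Lambda))-\kappa(h)A(\Lambda)L^2\ln L$ is $O(L^2)$ for all piecewise Lipschitz regions if and only if $\mathsf I(h)=0$.*

*Moreover, for every bounded positive function $\eta$ with $\eta(L)\to0$, there is such a region for which*
$$S_\gamma(L\Lambda)\le\big(\kappa_\gamma A(\Lambda)-\eta(L)\big)L^2\ln L$$
*for each $\gamma>0$ and all sufficiently large $L$.*

*Proof.* If $\mathsf I(h)=0$, the remainder is $O(L^2)$ by (4.1).

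For the other assertions we may assume $\eta(L)\ge1/\ln(2+L)$. By [PS1, Theorem 6.2], there is a piecewise Lipschitz region whose remainder for $f_0$, with $\nu=1$, is eventually at most $-\sqrt{\eta(L)}\,L^2\ln L$. Theorem 2.4 turns this into the geometric statement $W_L(\Lambda)\le-c\sqrt{\eta(L)}\ln L$. Insert it into (4.1). ∎

## Appendix A. Geometric lemmas

**LEMMA A.1.** *Let $E$ be bounded and $r,\rho>0$. For every continuous, concave, non-decreasing $\varphi$ with $\varphi(0)=0$,*

$$\int\varphi(m_{E,\rho})\le C_{r,\rho}\int\varphi(m_{E,r}).\tag{A.1}$$

*Moreover,*

$$\Delta_E(y)\le C(1+|y|)R_2(E),\qquad R_2(E)\le C_r\int_{|y|<r}\Delta_E(y)\,dy.\tag{A.2}$$

*Proof.* Let $a$ be the maximum of $m_{E,r/2}$ on the closed ball of radius $\rho$ about $x$, attained at $x'$.

Suppose $a<|B_{r/2}(0)|/2$. By continuity, the same one of $E$, $E^c$ is in the minority in all balls $B_{r/2}(y)$ with $|y-x|\le\rho$. Covering $B_\rho(x)$ by boundedly many of them gives $m_{E,\rho}(x)\le Ca$. For larger $a$ this inequality is trivial.

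Since $m_{E,r}\ge a$ on $B_{r/2}(x')$, concavity yields
$$\varphi(m_{E,\rho}(x))\le C\int_{B_{\rho+r}(x)}\varphi(m_{E,r}).$$
Integration in $x$ proves (A.1). In particular, $R_2(E)$ is comparable to $\int m_{E,r}$ for each fixed $r$.

For $|y|\le1$ we have $|B_1(x)\cap(E\triangle(E+y))|\le2m_{E,2}(x)$. Integration in $x$ and subadditivity give the first bound in (A.2). The second follows by integrating
$$m_{E,r/2}(x)\le C_r\,|B_{r/2}(x)\cap E|\,|B_{r/2}(x)\setminus E| .\qquad∎$$

**LEMMA A.2.** *Let $\Lambda$ be bounded with $A(\Lambda)<\infty$. Almost every $\Lambda_x$ is, up to a null set, a union of $N(x)<\infty$ intervals with disjoint closures. Moreover, $2\int N(x)\,dx=A(\Lambda)$, and (4.3) holds.*

*Proof.* For bounded $\Omega\subset\mathbb R$, the numbers $2^j\Delta_\Omega(2^{-j})$ increase to the total variation of $\mathbb 1_\Omega$. This variation is $2N$ if $\Omega$ is equivalent to a union of $N$ such intervals, and is infinite otherwise. Monotone convergence gives the first two claims.

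Let $z_1<\dots<z_{2N}$ be the endpoints of $\Omega$, and let $t>0$. Squaring and integrating $\mathbb 1_{\Omega+t}-\mathbb 1_\Omega=\sum_i(-1)^i\mathbb 1_{(z_i,z_i+t)}$ gives
$$\Delta_\Omega(t)=-2\sum_{i<j}(-1)^{i+j}\min\{t,z_j-z_i\}.$$
The function $V(L\Omega)-2N\ln L$ is non-increasing in $L$. By the last formula it eventually equals $2N-2\sum_{i<j}(-1)^{i+j}\ln(z_j-z_i)$. Monotone convergence proves (4.3). ∎

**LEMMA A.3.** *Under the hypotheses of Theorem 4.1,*
$$\lim_{\varepsilon\downarrow0}\ \limsup_{L\to\infty}L^{-2}R_\gamma^\varepsilon(L\Lambda)=0 .$$

*Proof.* If $|B_r(\partial\Lambda)|=O(r)$, then $R_\gamma^\varepsilon(L\Lambda)\le\varepsilon|B_1(L\partial\Lambda)|\le C_\Lambda\varepsilon L^2$.

Now let $\gamma\ge2/3$. The relative isoperimetric inequality gives
$$\omega_\gamma(m_{E,1}(x))\le Cm_{E,1}(x)^{2/3}\le C\mathcal H^2(\partial^*E\cap B_1(x)).$$
Let $\eta>0$. By De Giorgi's rectifiability theorem [AFP, Theorem 3.59], there is a finite union $K$ of compact pieces of $C^1$ surfaces with $\mathcal H^2(\partial^*\Lambda\setminus K)<\eta$.

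Bound the integrand of $R_\gamma^\varepsilon(L\Lambda)$ by $\varepsilon$ on $B_1(LK)$, and by the isoperimetric inequality elsewhere. This gives $R_\gamma^\varepsilon(L\Lambda)\le(C_K\varepsilon+C\eta)L^2$. Let $\varepsilon\downarrow0$ and then $\eta\downarrow0$. ∎

## Appendix B. The one-dimensional expansion with constant term

Fix $k>0$, let $Q=\mathbb 1(|i\partial_z|\le k)$, and put $q(t)=\sin(kt)/(\pi t)$. Write
$$F_h(\Omega)=\operatorname{tr}h(\mathbb 1_\Omega Q\mathbb 1_\Omega).$$
For bounded $\Omega$ we have $F_{f_0}(\Omega)=\int_0^\infty q^2\Delta_\Omega$.

**LEMMA B.1.** *Let $\Delta\ge0$ be even, continuous, bounded and subadditive, with $\Delta(t)\le K(1+|t|)$. Then*
$$\Big|\int_0^\infty q^2\Delta-\frac1{2\pi^2}\int_1^\infty\Delta(t)\,\frac{dt}{t^2}\Big|\le C_kK .$$

*Proof.* Put $g(t)=\Delta(t)/t^2$ and $a=\pi/(2k)$. It suffices to bound $\int_1^\infty g(t)\cos(2kt)\,dt$. Twice this integral equals
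$$\int_1^{1+a}g(t)\cos(2kt)\,dt+\int_1^\infty\big(g(t)-g(t+a)\big)\cos(2kt)\,dt .$$
Subadditivity gives $|g(t)-g(t+a)|\le C_kKt^{-2}$ for $t\ge1$. ∎

**PROPOSITION B.2.** *Let $\Omega$ be a union of $N$ bounded intervals with disjoint closures. For $h\in\mathcal F_\gamma$,*

$$|F_h(\Omega)-2\mathsf I(h)V(\Omega)|\le C_{k,\beta}[h]_\beta N.\tag{B.1}$$

*If $h$ is a polynomial, then also*

$$\lim_{L\to\infty}\big[F_h(L\Omega)-2\mathsf I(h)V(L\Omega)\big]=N\mathsf J_k(h).\tag{B.2}$$

*Proof of (B.1).* Lemma B.1 proves the bound for $f_0$. By Lemma 5.3 and subtraction of a multiple of $f_0$, we may assume that $h$ is a polynomial with $\mathsf I(h)=0$ and $[h]_\beta\le1$. The claim is then scale invariant, so we take $k=2\pi$.

We write $a\simeq b$ if $|a-b|\le C_\beta$. We shall use the Landau–Widom formula [LW],

$$F_h((0,l))=4\mathsf I(h)\ln l+o(\ln l),\qquad l\to\infty.\tag{B.3}$$

*Step 1: reduction to one interval.* For our polynomial $h$, the trace $F_h(U)$ is defined whenever $U$ or $U^c$ is bounded. Put $\check h(t)=h(1-t)$. On the range of $Q$ we have $Q\mathbb 1_{U^c}Q=1-Q\mathbb 1_UQ$, and hence

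$$F_h(U^c)=F_{\check h}(U).\tag{B.4}$$

For an interval $J$, Lemmas 5.1 and 5.2(ii) give

$$F_h(U\cup J)\simeq F_h(U)+F_h(J)\qquad\text{if }\operatorname{dist}(U,J)\ge|J|.\tag{B.5}$$

Let $J$ be a shortest interval among the components and bounded gaps of $\Omega$. If it is a component, remove it using (B.5). If it is a gap, apply (B.5) to $\Omega^c$ and $\check h$, which fills the gap. In both cases $N$ decreases by one.

It therefore suffices to prove $F_h(J)\simeq0$ for single intervals. By linearity we may treat the cases $\check h=-h$ and $\check h=h$ separately.

*Step 2: the case $\check h=-h$.* Put $a(l)=F_h((0,l))$ and $U=(0,l)\cup(2l,3l)$. Removing a component gives $F_h(U)\simeq2a(l)$. Filling the gap gives $F_h(U)\simeq a(3l)-a(l)$. Thus $a(l)\simeq a(3l)/3$.

Iteration yields $|a(l)-3^{-j}a(3^jl)|\le C$, uniformly in $j$. Letting $j\to\infty$ and using (B.3), we get $a(l)\simeq0$.

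*Step 3: the case $\check h=h$.* As in [LW], we reduce to a dilation-invariant kernel. Write $h(t)=g(2\sqrt{t(1-t)})$ with an even polynomial $g$. The map $v\mapsto(1-\sqrt{1-v^2})/2$ sends subsets of $[0,1]$ of measure $s$ to sets of measure at most $\sqrt s$. Hence $w_g(s)\le2s^p$ on $[-1,1]$, where $p=\beta/2$.

For Hilbert–Schmidt contractions put $\Theta(X)=\sum_jg(s_j(X))$. Lemma 5.1, applied to $\begin{pmatrix}0&X\\X^*&0\end{pmatrix}$, gives

$$|\Theta(X)-\Theta(Y)|\le2\|X-Y\|_p^p.\tag{B.6}$$

We have $F_h(J)=\Theta(2\cdot\mathbb 1_{J^c}Q\mathbb 1_J)$. By Lemmas 5.1 and 5.2(i), we may assume that $J=(0,2M)$ with an integer $M\ge2$.

Split $J$ into halves. By Lemma 5.2 and (B.6), we may discard everything except the block from $(1,M)$ to $(-M,-1)$ and its mirror image at the other endpoint. These two blocks have orthogonal domains and orthogonal ranges. Each is equivalent to the operator on $L^2(1,M)$ with kernel
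$$2\sin(2\pi(x+y))\,K(x,y),\qquad K(x,y)=\frac1{\pi(x+y)} .$$

Let $K'(x,y)=K(\lfloor x\rfloor,\lfloor y\rfloor)$. By Hilbert's inequality, $K$ and $K'$ define contractions on $L^2(1,\infty)$. We claim that $\|K-K'\|_p<\infty$.

On the strip $2^i\le x<2^{i+1}$, the difference has Hilbert–Schmidt norm $O(2^{-i})$. Expand the two kernels in powers of $x-3\cdot2^{i-1}$ and $\lfloor x\rfloor-3\cdot2^{i-1}$, respectively. This gives rank-one series whose $j$-th terms have norm $O(3^{-j})$, uniformly in $i$. So the $j$-th singular value of the difference on the strip is at most $C\min\{2^{-i},3^{-j/2}\}$. The $p$-th powers are summable over $i$ and $j$, which proves the claim.

Multiplying a kernel by $2\sin(2\pi(x+y))$ at most doubles $\|\cdot\|_p^p$. We may therefore replace $K$ by $K'$ in each block. The resulting operator is the tensor product of the matrix $(K(i,j))_{1\le i,j<M}$ and the kernel $2\sin(2\pi(x+y))$ on $L^2(0,1)$. The latter has exactly two non-zero singular values, both equal to $1$. Passing back from $K'$ to $K$, we obtain
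$$F_h((0,2M))\simeq4\theta(M),\qquad\theta(M):=\Theta\big(\mathbb 1_{(1,M)}K\mathbb 1_{(1,M)}\big).$$

Now split $(1,MM')$ at $M$. After a reflection, Lemma 5.2(ii) bounds the off-diagonal blocks of $K$. Dilation invariance then gives $\theta(MM')\simeq\theta(M)+\theta(M')$. It follows that $\theta(M)\simeq\theta(M^j)/j$, uniformly in $j$. The right side tends to zero by (B.3), because $\mathsf I(h)=0$. ∎

*Proof of (B.2).* For real $u$ put $g_u(t)=\ln(1+(e^u-1)t)-ut$. Let $G$ be the Barnes function and $z_1<\dots<z_{2N}$ the endpoints of $\Omega$. The sine-kernel determinant asymptotics of [BW] for one interval, and of [Ch] for several, read

$$F_{g_u}(L\Omega)=-\frac{u^2}{2\pi^2}\sum_{i<j}(-1)^{i+j}\ln\big(2kL(z_j-z_i)\big)+4N\ln\Big|G\Big(1+\frac{iu}{2\pi}\Big)\Big|+o(1).\tag{B.7}$$

Use the variable $v=\ln\frac t{1-t}$, so that $dv=dt/(t(1-t))$. The function $g_u$ vanishes to second order at $u=0$, and
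$$\partial_u^2g_u=\tfrac14\cosh^{-2}\tfrac{u+v}2 .$$
Hence $\mathsf I(g_u)=u^2/(8\pi^2)$.

Put $\zeta=iu/(2\pi)$. Gauss's integral for $\Gamma'/\Gamma$ gives
$$\int\partial_u^2g_u\,\operatorname{Re}\frac{\Gamma'}\Gamma\Big(\frac12+\frac{iv}{2\pi}\Big)dv=\operatorname{Re}\int_0^\infty\Big(\frac{e^{-s}}s-\frac{se^{-\zeta s}}{4\sinh^2(s/2)}\Big)ds=\operatorname{Re}\,(\ln G)''(1+\zeta).$$
The last equality follows by an integration by parts from
$$(\ln G)''(1+\zeta)=-1+\frac d{d\zeta}\Big[\zeta\,\frac{\Gamma'}\Gamma(1+\zeta)\Big].$$
Integrating twice in $u$, we find
$$\mathsf J_k(g_u)=\frac{u^2}{2\pi^2}\big(\ln(2k)-1\big)+4\ln|G(1+\zeta)| .$$
With the formula for $V(L\Omega)$ from the proof of Lemma A.2, this shows that (B.7) is exactly (B.2) for $h=g_u$.

By (B.1), formula (B.2) extends to the closed linear span of the $g_u$ in $C^1[0,1]$. This span contains the Taylor coefficients of $g_u$ in the parameter $e^u-1$. These are $\pm(t^m-t)/m$, and they span all polynomials vanishing at $0$ and $1$. ∎
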